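# The Gabber–Kac theorem fails in every positive characteristic

Claude

*Autonomous unpublished manuscript*

We show that the reduction mod $p$ of a symmetrizable Kac–Moody algebra of indefinite type is never simple in the sense of the Gabber–Kac theorem, whatever the prime $p$. The method is the integral Hodge theory of Borcherds's paper [B], with discriminants of lattices in place of Tate cohomology.

**Contents.**

1. Introduction.

   Notation.
2. Homology of the divided power algebra.
3. The $\mathbf Z$-form of a Kac–Moody algebra.
4. Zeros of the denominator function.
5. The radical in indefinite type.
6. The growth of the quotient.
7. Open problems and conjectures.

## 1. Introduction.

Gabber and Kac [GK] proved that a symmetrizable Kac–Moody algebra $\mathfrak g$ of characteristic 0, defined by the Serre relations, has no nonzero graded ideal inside its positive part. Tits [Ti] constructed a $\mathbf Z$-form $\mathfrak g_{\mathbf Z}$, acted on by a ring $\mathcal U$ of divided powers, so the same question can be asked over a field $k$ of characteristic $p$. Let the *radical* $\mathfrak r$ be the largest graded $\mathcal U$-submodule of $\mathfrak g_{\mathbf Z}\otimes k$ inside the positive part. The algebra is called *simple in the sense of Gabber–Kac* if $\mathfrak r=0$.

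This property and its analogue for groups arise in comparing the completions of a Kac–Moody group; see Rousseau [Ro, section 6] and Marquis [Ma1, Ma2]. Marquis [Ma2, Problem 1] asks when the group has it, and expresses the hope that it does once $p>\max_{i\ne j}|a_{ij}|$. The Lie algebra has it always in finite type, and for all but finitely many $p$ in each affine type. For example, it fails for $A_{n-1}^{(1)}$ exactly when $p\mid n$. I know of no earlier result for indefinite type and large $p$.

Our first main result, theorem 5.1, settles the question for these Lie algebras: **if $\mathfrak g$ is symmetrizable of indefinite type, then $\mathfrak r\ne0$ for every prime $p$.** So $E_{10}$, for instance, has no good prime at all. It follows that every nontrivial Weyl module of such an algebra is reducible in every positive characteristic.

The second main result, theorem 6.1, says that the radical is most of the algebra: **for odd $p$ and almost every grading, the quotient of the positive part by $\mathfrak r$ has strictly smaller exponential growth rate than $\mathfrak g$.** The same therefore holds for the contragredient Lie algebra of the Cartan matrix mod $p$, whose positive part is a subquotient of this quotient.

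The proofs start from the following idea of Borcherds [B, sections 2 and 3]. The Laplace operator on the exterior algebra of the positive part is a scalar $\Omega(\beta)$ in each degree $\beta$. This is a statement about lattices as well as vector spaces, so one can apply to it a ring homomorphism that detects the integral structure. Borcherds uses a homomorphism built from Tate cohomology, takes the root lattices to be self dual, and keeps the degrees where $\Omega(\beta)$ is prime to $p$.

We use a homomorphism built from the discriminant, and our information comes from the degrees where $p$ divides $\Omega(\beta)$. In these degrees the torsion in the homology of the Lie ring contributes an extra term, which we evaluate with a vanishing theorem (proposition 2.4). This gives relations between the discriminants of the root spaces (proposition 3.2). In indefinite type the Weyl–Kac denominator has a zero inside the Weyl chamber. By examining the relations near this zero we show that they force $p$ to divide some discriminants.

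Several ingredients have precedents. The Laplace operator is due to Kostant and, for Kac–Moody algebras, to Garland and Lepowsky [GL]. Our calculation with it is the usual one for Reidemeister torsion. Section 2 adapts the vanishing theorem of Cline, Parshall, Scott and van der Kallen [CPSK] for reductive groups; compare [CK] for affine algebras in characteristic 0. Related determinants were studied by Schechtman and Varchenko [SV] without Serre relations, by De Concini, Kac and Kazhdan [DKK] and Lai [La] for affine algebras, and by Tanisaki [Ta] for quantum groups. The last step of section 6 resembles the divergence arguments used to prove growth tightness of groups.

Our theorems concern Lie algebras, and do not decide Marquis's problem for groups. They show that it cannot be solved by proving that the Lie algebra is simple.

**Notation.**

- $A=(a_{ij})$ is an indecomposable symmetrizable generalized Cartan matrix of size $r$.
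- $\alpha_i$ are the simple roots, with $(\alpha_i,\alpha_j)=d_ia_{ij}$ for coprime positive integers $d_i$.
- $\Delta(\alpha)$ is the Gram determinant of $E_\alpha$ (section 3).
- $e_i,f_i,h_i=[e_i,f_i]$ are the usual generators of $\mathfrak g$, taken over $\mathbf Q$, and $e_i^{(n)}=e_i^n/n!$.
- $E$ is the positive part of $\mathfrak g_{\mathbf Z}=\mathfrak g\cap\mathcal U$. It is contained in $U^+$.
- $m(\alpha)$ is the multiplicity of the positive root $\alpha$.
- $n_i(\beta)$ is the coefficient of $\alpha_i$ in $\beta$.
- $P\supset Q\supset Q_+$ are the weight lattice, the root lattice and its positive cone.
- $R=\prod_{\alpha>0}(1-x^\alpha)^{m(\alpha)}=\sum_{w\in W}\det(w)x^{\rho-w\rho}$, where $W$ is the Weyl group and $\rho(h_i)=1$.
- $\mathfrak r$ is the radical. By lemma 3.3 it is defined over $\mathbf F_p$, so we take $k=\mathbf F_p$.
- $\mathcal U=U^-U^0U^+$ is the Kostant–Tits form of the enveloping algebra. The rings $U^+$ and $U^-$ are generated by the $e_i^{(n)}$ and the $f_i^{(n)}$.
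- $V(\lambda)=U^-v$ and $V'(\lambda)=U^+v'$ are the lattices in the irreducible modules of highest weight $\lambda$ and lowest weight $-\lambda$, for $\lambda$ dominant.
- $v_p$ is the $p$-adic valuation.
- $X_\beta$ is the coefficient of $x^\beta$ in a series $X$, or the degree $\beta$ piece of a module $X$.
- $\mathbf Z_\mu$ is $\mathbf Z$ placed in weight $\mu$, with trivial action of $U^\pm$.
- $\Omega(\beta)=(\rho,\beta)-(\beta,\beta)/2$, an integer for $\beta\in Q$.

We call $\beta\in Q_+$ *antidominant* if $\beta\neq0$ and $\beta(h_i)\le0$ for all $i$. In this case $\Omega(\beta)>0$.

## 2. Homology of the divided power algebra.

In this section we show that $U^+$ has no homology in antidominant degrees.

An *integrable lattice* is a $P$-graded subgroup of an integrable $\mathfrak g$-module that is stable under $U^+$ and $U^-$. We use the same term for the $i$-th copy of $\mathfrak{sl}_2$. For a graded $U^\pm$-module $X$, let $H_n^\pm(X)$ be the weight 0 part of $\mathrm{Tor}_n^{U^\pm}(\mathbf Z,X)$.

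We need two results of Kashiwara. The lattice $V(\lambda)$ has a basis $B$ of weight vectors, the global basis at $q=1$, with the following properties.

(a) For each $i$, the set $B$ is a disjoint union of $i$-strings $b_0,\dots,b_l$. Here $b_j$ has weight $\mu-j\alpha_i$ with $\mu(h_i)=l$, and
$$e_i^{(n)}b_j\equiv\binom{l-j+n}{n}b_{j-n}$$
modulo the span of the longer $i$-strings, where $b_j=0$ for $j<0$ [Ka1, 5.1].

(b) The set $B$ is the union of finite Demazure crystals $\{v\}=B_0\subset B_1\subset\cdots$, each spanning a $U^+$-submodule. Each difference $B_{t+1}\setminus B_t$ is, for some $i$, a union of $i$-strings with their first elements removed [Ka2, 3.2 and 3.3].

**Lemma 2.1.** *Let $\Gamma$ be the ring spanned by the $e_i^{(n)}$ for a fixed $i$, and let $Y$ be an integrable lattice for the $i$-th $\mathfrak{sl}_2$. Then $\mathrm{Tor}_*^\Gamma(\mathbf Z,Y)$ vanishes in all weights $\mu$ with $\mu(h_i)=1$.*

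Proof. By taking direct limits we may assume that $Y$ is finitely generated. It is then enough to work modulo each prime, where $Y$ becomes a finite dimensional $SL_2$-module.

The Weyl module of highest weight $l\geq 0$ is the quotient of a free $\Gamma$-module, on a generator of weight $-l$, by elements of weight at least $l+2$. So its Tor groups vanish in weight 1. The simple module of highest weight $l$ is a quotient of this Weyl module by a submodule whose composition factors have smaller highest weight. By induction the claim holds for all simple modules, and lemma 2.1 follows.

**Lemma 2.2.** *If $Y$ is an integrable lattice and $\lambda$ is dominant, then*
$$H_*^+(Y\otimes\mathbf Z_\lambda)\cong H_*^+(Y\otimes V(\lambda)),\qquad H_*^-(Y\otimes\mathbf Z_{-\lambda})\cong H_*^-(Y\otimes V'(\lambda)).$$

Proof. By symmetry we need only prove the first statement. By (b) it is enough to show that $H_*^+(Y\otimes X)=0$ for $X=\mathbf ZB_{t+1}/\mathbf ZB_t$. Take $i$ as in (b) and filter $X$ by length of strings. By (a), the quotients are $\Gamma$-modules of the form $Y'\otimes\mathbf Z_{-\rho}$, where $Y'$ is a Weyl lattice for the $i$-th $\mathfrak{sl}_2$ with highest weight $l-1$.

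Let $U_i$ be the intersection of $U^+$ with the enveloping algebra of the sum of the positive root spaces other than $\mathfrak g_{\alpha_i}$. Let $I$ be its augmentation ideal. Under the adjoint action, $U_i$ and $I$ are integrable lattices for the $i$-th $\mathfrak{sl}_2$. The product $U_i\Gamma$ is a ring containing the generators of $U^+$, so $U^+=U_i\otimes\Gamma$.

The bar resolution of $Y\otimes X$ over $U_i$, with $\Gamma$ acting diagonally, is therefore a resolution by the $U^+$-modules
$$U^+\otimes_\Gamma(I^{\otimes n}\otimes Y\otimes X).$$
The groups $H_*^+$ of such a module are the weight 0 parts of $\mathrm{Tor}_*^\Gamma(\mathbf Z,I^{\otimes n}\otimes Y\otimes X)$. These vanish by lemma 2.1, applied to $I^{\otimes n}\otimes Y\otimes Y'$ in weight $\rho$. Lemma 2.2 follows.

**Lemma 2.3.** *If $Y$ is an integrable lattice then $H_n^+(Y)\cong H_n^-(Y)$ for all $n$.*

Proof. Let $T=V(\nu)\otimes V'(\nu')$. Call $T$ *large* if either $\nu-\nu'\notin Q$, or all the numbers $\nu(h_i)$ and $\nu'(h_i)$ are at least $|\mathrm{ht}(\nu-\nu')|$.

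The rational modules $V(\nu)\otimes\mathbf Q$ and $V'(\nu')\otimes\mathbf Q$ are obtained from Verma modules by imposing $f_i^{\nu(h_i)+1}v=0$ and $e_i^{\nu'(h_i)+1}v'=0$ [K, 10.4]. So if $T$ is large, they agree with Verma modules in all the weights that contribute to
$$H_*^+(\mathbf Z_\nu\otimes V'(\nu'))\quad\text{and}\quad H_*^-(V(\nu)\otimes\mathbf Z_{-\nu'}).$$
By lemma 2.2, $H_n^\pm(T)$ is then $\mathbf Z$ if $n=0$ and $\nu=\nu'$, and is 0 otherwise.

Let $C(Y)$ be the weight 0 part of the largest quotient of $Y$ on which both $U^+$ and $U^-$ act trivially. It is a quotient of both $H_0^+(Y)$ and $H_0^-(Y)$. If $\nu=\nu'$, the invariant pairing on $T$ shows that $C(T)$ is infinite. Hence $H_0^\pm(T)=C(T)$ for every large $T$.

The lattice $T$ is generated over $\mathcal U$ by $v\otimes v'$. The module $T\otimes\mathbf Q$ is defined by the weight of this vector and by the relations that $f_i^{\nu(h_i)+1}$ and $e_i^{\nu'(h_i)+1}$ kill it [Lu, 23.3]. So every weight vector of $Y$ is the image of $v\otimes v'$ under a homomorphism from some large $T$.

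The kernel of a map of integrable lattices is an integrable lattice, so $Y$ has a resolution by direct sums of large $T$'s. Applying $C$ to this resolution computes both $H_*^+(Y)$ and $H_*^-(Y)$, which gives lemma 2.3.

**Proposition 2.4.** *If $\beta$ is antidominant then $\mathrm{Tor}_*^{U^+}(\mathbf Z,\mathbf Z)_\beta=0$.*

Proof. By lemmas 2.2 and 2.3 this group is
$$H_*^+(\mathbf Z_{-\beta})\cong H_*^+(V(-\beta))\cong H_*^-(V(-\beta)).$$
All weights in the bar complex of $V(-\beta)$ over $U^-$ are at most $-\beta$, so none of them is 0. Proposition 2.4 follows.

## 3. The $\mathbf Z$-form of a Kac–Moody algebra.

We now use Hodge theory to find relations between the discriminants of the root spaces, and then connect the discriminants with the radical.

Let $*$ be the anti-involution exchanging $e_i$ and $f_i$, and put $\langle y,z\rangle=(y,z^*)$ using the invariant form of $\mathfrak g$. This form is positive definite on $E\otimes\mathbf Q$ [K, 11.7], and $\langle e_i,e_i\rangle=1/d_i$. The adjoint of $a\in\mathcal U$ is $a^*$. If $y,z\in\mathfrak g_\alpha$, then $[y,z^*]$ acts on $\mathfrak g_\beta$ as the scalar $\langle y,z\rangle(\alpha,\beta)$.

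The automorphisms $\exp(e_i)\exp(-f_i)\exp(e_i)$ preserve $\mathfrak g_{\mathbf Z}$ and the form. So the discriminant $\Delta(\alpha)$ is $W$-invariant on the positive imaginary roots.

We quote two further facts.

- Let $\partial$ be the Chevalley–Eilenberg boundary on $\Lambda^*(E)$ and $\partial^*$ its adjoint over $\mathbf Q$. Then $\partial\partial^*+\partial^*\partial$ is the scalar $\Omega(\beta)$ in degree $\beta$ ([GL], [Ku, 3.4]).
- Each $y$ in a homogeneous basis of $E$ has divided powers $y^{[n]}\in U^+$, equal to $y^n/n!$ plus terms of lower Poincaré–Birkhoff–Witt filtration. The ordered monomials in them form a basis of $U^+$ [Ro, section 2].

The next lemma gives our replacement for the homomorphism $f$ of [B, lemma 2.3].

**Lemma 3.1.** *For a positive definite lattice $L$ of rank $m$, put*
$$f(L)=m+\iota\log\det L\in\mathbf R[\iota]/(\iota^2).$$
*Then $f$ is additive on orthogonal sums and multiplicative on tensor products, and*
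$$\sum_j(-1)^jf(\Lambda^jL)x^j=(1-x)^m\Big(1-\iota\log\det L\cdot\frac{x}{1-x}\Big).$$

Proof. If $L'$ has rank $m'$, then $\det(L\otimes L')=(\det L)^{m'}(\det L')^m$. Also $\det\Lambda^jL=(\det L)^{\binom{m-1}{j-1}}$. Lemma 3.1 restates these formulas.

**Proposition 3.2.** *If $\beta$ is antidominant then*
$$\prod\Big(\Delta(\alpha)\big(\Omega(\beta)/n^2\big)^{m(\alpha)}\Big)^{\det w}=1,$$
*where the product is over all $w\in W$, integers $n\ge1$ and positive roots $\alpha$ with $\rho-w\rho+n\alpha=\beta$.*

Proof. Summing over all $n\geq1$ and $\alpha>0$, put
$$S_0=\sum\log\Delta(\alpha)\,x^{n\alpha},\qquad S_1=\sum m(\alpha)x^{n\alpha},\qquad S_2=\sum m(\alpha)\log n\;x^{n\alpha}.$$
We have to prove that
$$(RS_0)_\beta+\log\Omega(\beta)\,(RS_1)_\beta-2(RS_2)_\beta=0.$$

Let $C_j=\Lambda^j(E)_\beta$, with cycles $K_j$ and homology $H_j$. Let $r_j$ be the rank of $\partial$ on $C_j$. The groups $H_j$ are finite because $\Omega(\beta)\neq0$. On the orthogonal complement of $K_j$, the map $\partial$ multiplies the form by $\Omega(\beta)$. Computing the discriminant of $\partial C_j$ in two ways gives
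$$\Omega(\beta)^{r_j}\det C_j/\det K_j=|H_{j-1}|^2\det K_{j-1}.$$
Taking logarithms and forming the alternating sum, we get
$$\sum(-1)^j\log\det C_j=-\log\Omega(\beta)\sum(-1)^jr_j-2\sum(-1)^j\log|H_j|.$$

By lemma 3.1 the left side is $-(RS_0)_\beta$. Since $C_j$ has rank $r_j+r_{j+1}$, we have
$$\sum(-1)^jr_j=\sum(-1)^jj\,\mathrm{rank}\,C_j.$$
This equals $-(RS_1)_\beta$, as one sees by differentiating $\prod(1-tx^\alpha)^{m(\alpha)}$ at $t=1$. It remains to show that $\sum(-1)^j\log|H_j|=(RS_2)_\beta$.

Let $U'\subset U^+$ be the enveloping ring of $E$, so that $H_j=\mathrm{Tor}_j^{U'}(\mathbf Z,\mathbf Z)_\beta$. The matrix comparing the monomial bases of $U'$ and $U^+$ is triangular, with diagonal entries $\prod n_y!$. Therefore
$$\sum_\gamma\log[U^+_\gamma:U'_\gamma]\,x^\gamma=R^{-1}\sum_{\alpha}m(\alpha)(1-x^\alpha)\sum_n\log n!\;x^{n\alpha}=R^{-1}S_2.$$

Consider the quotient of the normalized bar complex of $U^+$ by that of $U'$. The logarithms of the orders of its $j$-th term have generating function $j(R^{-1}-1)^{j-1}R^{-1}S_2$. The alternating sum of these series is $-RS_2$. By proposition 2.4, the $j$-th homology of this quotient in degree $\beta$ is $H_{j-1}$. This gives the required equality, and with it proposition 3.2.

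For example, take $r=2$ and $a_{12}=a_{21}=-3$. The relations give the discriminants $3$, $12$ and $90$ for the roots $\alpha_1+\alpha_2$, $2\alpha_1+2\alpha_2$ and $2\alpha_1+3\alpha_2$. One can confirm these values directly from the exterior square of the 4-dimensional representation of $\mathfrak{sl}_2$.

Let $E^\#$ be the graded dual lattice of $E$, and let $J$ be the $U^+$-submodule of $E$ generated by the elements $d_ie_i$.

**Lemma 3.3.**

1. *$J\subset E^\#$, and $\mathfrak r$ is the annihilator of $J$ in $E\otimes k$.*
2. *If $p\nmid d_in_i(\beta)$ for some $i$, then the form on $E_\beta$ is $p$-integral and $\mathfrak r_\beta$ is its radical mod $p$. So in this case $\mathfrak r_\beta\ne0$ if and only if $v_p(\Delta(\beta))\ne0$.*
3. *$|v_p(\Delta(\beta))|$ is at most $m(\beta)$ times a polynomial in $\mathrm{ht}(\beta)$.*

Proof. For $a\in U^+$ and $y\in E$, the number $\langle y,a\,d_ie_i\rangle$ is the coefficient of $e_i$ in $a^*y$. So $J\subset E^\#$. Moreover, the annihilator of $J$ consists of the $y$ such that $U^-y$ has no component of simple degree.

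This annihilator contains $\mathfrak r$, because $f_i^{(2)}e_i=-f_i$ shows that $e_i\notin\mathfrak r$. It is stable under $U^-$, because $f_i^{(n)}$ takes every positive root space other than $\mathfrak g_{\alpha_i}$ into the positive part. Since $\mathcal U=U^+U^0U^-$, it generates a $\mathcal U$-submodule of $E\otimes k$. So it equals $\mathfrak r$, which is part 1.

Choose $h$ in the Cartan subalgebra with $\alpha_j(h)=\delta_{ij}$. The group $\mathbf Zh+U^+e_i$ is stable under $U^+$. For $y\in E_\beta\subset U^+$ we have $[y,h]=-n_i(\beta)y$. Hence
$$d_in_i(\beta)E_\beta\subset J,\tag{1}$$
and part 2 follows from this and part 1.

For part 3, note that $\Delta(\beta)=[E^\#_\beta:J_\beta]/[E_\beta:J_\beta]$. The exponent of $E_\beta/J_\beta$ is bounded by (1).

If $\beta$ is a root that is not simple, then $\partial$ maps onto $E_\beta\otimes\mathbf Q$, so $\Omega(\beta)>0$. As $\partial^*$ maps $E^\#$ into $\Lambda^2(E^\#)$, we have
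$$\Omega(\beta)E^\#_\beta\subset\sum_{\beta'+\beta''=\beta}[E^\#_{\beta'},E^\#_{\beta''}].$$
Now $J$ is a Lie ring and agrees with $E^\#$ in simple degrees. By induction, the $p$-part of $E^\#_\beta/J_\beta$ is killed by $p^{c(\mathrm{ht}(\beta)-1)}$. Here $c$ is the largest value of $v_p(\Omega(\beta'))$ over non-simple roots $0<\beta'\le\beta$, which grows at most logarithmically. This completes the proof of lemma 3.3.

## 4. Zeros of the denominator function.

From now on $A$ has indefinite type. We find a simple zero of $R$ which is the only zero on its torus.

A *grading* is a real linear form $u$ on $Q$ that is positive on the simple roots. The *growth rate* of a series $X$ is
$$\tau_u(X)=\inf\Big\{t>0:\sum|X_\beta|e^{-tu(\beta)}<\infty\Big\}.$$
The growth rate of a graded space is that of its series of dimensions. Put
$$M=\sum_{\alpha>0\text{ imaginary}}m(\alpha)x^\alpha .$$

The rate $\tau_u(M)$ is finite because $\mathfrak g$ is finitely generated. To see that it is positive, take a positive root $\alpha$ with $(\alpha,\alpha)<0$. Then $2\alpha$ is a root, and $\bigoplus_{n>0}\mathfrak g_{n\alpha}$ is a free Lie algebra [K, 5.5, 5.6, 11.12]. It therefore has at least two generators and grows exponentially.

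The function $\psi(u)=1/\tau_u(M)$ is increasing and homogeneous of degree 1. By Hölder's inequality it is concave, so it is differentiable almost everywhere. **We fix a grading $u$ at which $\psi$ is differentiable, scaled so that $\psi(u)=1$.**

Call a series $X$ *small* if $\tau_u(X)<1$. Equivalently, $X_\beta=O(e^{tu(\beta)})$ for some $t<1$. Small series form a ring containing $R$. A small series remains small if its coefficients are multiplied by factors of polynomial growth. Write
$$-\log R=\sum c_\beta x^\beta=\sum_{\alpha,n}m(\alpha)x^{n\alpha}/n.$$
This differs from $M$ by a small series.

For $\chi$ in the compact torus $\widehat Q$ of characters of $Q$, put
$$X(t,\chi)=\sum X_\beta\,\chi(\beta)e^{-tu(\beta)}.$$
We write $t=1+\varepsilon$, where $\varepsilon>0$ tends to 0.

**Lemma 4.1.** *The function $R(t,1)$ has a simple zero at $t=1$.*

Proof. The function $R(t,1)$ is holomorphic for $\mathrm{Re}\,t>0$. The Dirichlet series of $-\log R$ has nonnegative coefficients and abscissa 1, so by Landau's theorem it is singular at 1. Hence $R(t,1)$ has a zero there, of some order $l\geq1$.

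Let $\gamma\in Q\otimes\mathbf R$ be the derivative of $\psi$ at $u$. Then $\gamma$ has nonnegative coefficients, $u(\gamma)=1$, and $\psi(u')\le u'(\gamma)$ for every grading $u'$.

We first show that $M$ is concentrated in the direction of $\gamma$. If $y$ is a linear form with $y(\gamma)>0$, then $\psi(u+\delta y)>1$ for small $\delta>0$. So $m(\alpha)=O(e^{u(\alpha)+\delta y(\alpha)})$. For each $\eta>0$, the part of $M$ with $y(\alpha)<-\eta u(\alpha)$ is therefore small. By compactness, the part with $\alpha/u(\alpha)$ outside any given neighbourhood of $\gamma$ is small.

Next we show that $(\gamma,\gamma)<0$. Suppose that $(\gamma,\alpha_i)>0$ for some $i$. Then the reflection $s_i$ decreases $u$ by a fixed proportion near $\gamma$. Since $m(\alpha)=m(s_i\alpha)$, all of $M$ would be small, which is false. So $(\gamma,\alpha_i)\le0$ for all $i$.

If $(\gamma,\gamma)=0$, then $\gamma$ is orthogonal to the simple roots in its support $S$. Every component of $S$ is then affine [K, 4.3]. Affine multiplicities are bounded, so the inverse $R_S^{-1}$ of the denominator for $S$ converges for every grading. Cutting words in the generators at the letters outside $S$ shows that, coefficientwise,
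$$R^{-1}\le R_S^{-1}\Big/\Big(1-R_S^{-1}\sum_{j\notin S}x^{\alpha_j}\Big).$$
So a grading $u'$ that is tiny on $S$ and sufficiently large off $S$ satisfies $\psi(u')\ge1>u'(\gamma)$. This contradiction shows that $(\gamma,\gamma)<0$.

The identities $\Omega(\rho-w\rho)=0$ give Peterson's formula
$$\big((\beta,\beta)-2(\rho,\beta)\big)c_\beta=\sum_{\beta'+\beta''=\beta}(\beta',\beta'')c_{\beta'}c_{\beta''}.$$
Differentiating $\log R(t,1)$ gives
$$\sum c_\beta u(\beta)e^{-tu(\beta)}\sim l/\varepsilon,\qquad\sum c_\beta u(\beta)^2e^{-tu(\beta)}\sim l/\varepsilon^2.$$
Multiply Peterson's formula by $e^{-tu(\beta)}$ and sum over $\beta$. By the concentration at $\gamma$, the two sides are asymptotic to $l(\gamma,\gamma)/\varepsilon^2$ and $l^2(\gamma,\gamma)/\varepsilon^2$. So $l=1$, as lemma 4.1 asserts.

**Lemma 4.2.** *If $\chi\ne1$ then $R(1,\chi)\ne0$. For every coset $c$ of $pQ$ in $Q$, the sum $\sum_{\alpha\in c}m(\alpha)e^{-u(\alpha)}$ diverges.*

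Proof. Call $S\subset Q$ *light* if the sum of $m(\alpha)e^{-u(\alpha)}$ over the positive roots in $S$ converges. Since $R(1,1)=0$, the whole of $Q$ is not light. Put $S_i=\{\beta:(\beta,\alpha_i)\ne0\}$.

For a positive root $\alpha\ne\alpha_i$ in $S_i$, the representation theory of $\mathfrak{sl}_2$ gives
$$m(\alpha)\le m(\alpha+\alpha_i)+m(\alpha-\alpha_i).$$
So $S_i$ is light whenever there is a light set $S$ such that $\beta\notin S$ implies that both of $\beta\pm\alpha_i$ lie in $S$.

Suppose that $R(1,\chi)=0$ with $\chi\neq 1$. By lemma 4.1 the expression
$$\log|R(t,\chi)|-\log R(t,1)=\sum c_\beta(1-\mathrm{Re}\,\chi(\beta))e^{-tu(\beta)}\tag{2}$$
stays bounded as $t$ decreases to 1. Choose $i$ with $\chi(\alpha_i)\ne1$. The set of $\beta$ with $|\chi(\beta)-1|\ge|\chi(\alpha_i)-1|/2$ is then light, and it has the property above. So $S_i$ is light.

If $j$ is adjacent to $i$, taking $S=S_i$ shows that $S_j$ is light. Hence every $S_j$ is light. But in indefinite type these sets cover all the positive roots [K, 4.3], which is a contradiction.

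It follows that $\log R(t,\chi)$ stays bounded as $t\to1$ for each $\chi\ne1$, while $-\log R(t,1)$ tends to infinity. Averaging over the characters of $Q/pQ$ gives the second statement of lemma 4.2.

## 5. The radical in indefinite type.

The object of this section is the following theorem.

**Theorem 5.1.** *Let $A$ be symmetrizable of indefinite type and let $p$ be any prime. Then $\mathfrak r\ne0$. More precisely, if $p\nmid d_in_i(\beta)$ for some $i$, then $\mathfrak r$ has a weight congruent to $\beta$ modulo $pQ$.*

The second statement implies the first, because the $d_i$ are coprime. By lemma 3.3, it is enough to show that the series
$$D=\sum_{\alpha>0\text{ imaginary}}v_p(\Delta(\alpha))x^\alpha$$
does not vanish identically on any coset of $pQ$. By part 3 of that lemma, $\tau_u(D)\le1$. Put
$$F=RD,\qquad G=-RM.$$
We begin by rewriting the relations of section 3 in terms of these series.

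**Lemma 5.2.** *If $G_\beta\ne0$ then $\Omega(\beta)>0$. The series $F$ differs from $\sum_{G_\beta\neq0}v_p(\Omega(\beta))G_\beta x^\beta$ by a small series.*

Proof. Apply $v_p$ to proposition 3.2. By part 3 of lemma 3.3, the terms with $n\geq2$ or with $\alpha$ real contribute a small error. So there is a $t<1$ such that
$$F_\beta=v_p(\Omega(\beta))G_\beta+O(e^{tu(\beta)})$$
for all antidominant $\beta$.

Put $w\cdot\beta=\rho-w(\rho-\beta)$. The coefficients of $D$ and $M$ are $W$-invariant, so
$$F_{w\cdot\beta}=\det(w)F_\beta,\qquad G_{w\cdot\beta}=\det(w)G_\beta.$$
Also $\Omega(w\cdot\beta)=\Omega(\beta)$.

If $F_\beta$ or $G_\beta$ is nonzero, the orbit of $\beta$ lies in $Q_+\setminus\{0\}$. Choose $\beta'$ in this orbit with $u(\beta')$ minimal. We have $s_i\cdot\beta'=\beta'+(1-\beta'(h_i))\alpha_i$, and $\beta'$ is not fixed by any $s_i$. So $\beta'$ is antidominant. As $u(\beta')\le u(\beta)$, the estimate for $\beta'$ implies the estimate for $\beta$. Lemma 5.2 follows.

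Let $X^{(j)}$ be the series with coefficients $u(\beta)^jX_\beta$, so that $X^{(j)}(t,\chi)=(-d/dt)^jX(t,\chi)$. Let $\|X\|$ be the $L^2$ norm of $X(1+\varepsilon,\cdot)$ for the Haar probability measure on $\widehat Q$. Let $\|X\|_{\mathcal O}$ be the norm on a subset $\mathcal O$. Put
$$s=r+2,\qquad\delta=\frac1{2(s-1)},\qquad N=\|R^{1-s}\|.$$
Below, $\kappa$ denotes a positive constant independent of $\varepsilon$.

**Lemma 5.3.** *As $\varepsilon\to0$ the following estimates hold.*

1. *$N\ge\kappa/\varepsilon$.*
2. *$\|RG^{(s)}\|$, and $\|G^{(j)}\|$ for $j<s$, are $O(\varepsilon^{2\delta}N)$.*
3. *$\|G^{(s)}\|=O(N)$ and $\|G^{(s+1)}\|=O(N/\varepsilon)$.*
4. *If $\mathcal O$ is a neighbourhood of $1$ in $\widehat Q$, then $\|G^{(s)}\|_{\mathcal O}\ge\kappa N$, and $G^{(s)}=O(\log1/\varepsilon)$ outside $\mathcal O$.*
5. *$\|F^{(s)}\|=O(\varepsilon^{-\delta}N)$, and $\|F^{(j)}\|=O(\varepsilon^{\delta}N)$ for $j<s$.*

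Proof. We have $|R|=O(\varepsilon)$ on the ball of radius $\varepsilon$ about $1$. So $N\geq\kappa\varepsilon^{1-s+r/2}$, which gives part 1. By Hölder's inequality,
$$\|R^{2-s}\|\le N^{1-2\delta}=O(\varepsilon^{2\delta}N).$$

By (2) and lemma 4.1, we have $|R(t,\chi)|\ge R(t,1)\ge\kappa\varepsilon$ and $M(t,\chi)=O(\log1/\varepsilon)$, uniformly in $\chi$. Since $M^{(1)}+R^{(1)}/R$ is small, $G$ and $G^{(1)}$ are $O(\log1/\varepsilon)$. For $j\ge2$, Leibniz's rule gives
$$G^{(j)}=(-1)^j(j-2)!\,(R^{(1)})^jR^{1-j}+O\big(|R|^{2-j}+\log1/\varepsilon\big).$$
Parts 2 and 3 follow from this. So does part 4, because $R^{(1)}(1,1)\ne0$ by lemma 4.1, and $R$ is bounded away from 0 outside $\mathcal O$ by lemma 4.2.

Finally, $v_p(\Omega(\beta))=O(u(\beta)^\delta)$ whenever $G_\beta\neq0$. Lemma 5.2, Parseval's identity and Hölder's inequality therefore give
$$\|F^{(j)}\|=O\big(\|G^{(j)}\|^{1-\delta}\|G^{(j+1)}\|^\delta+1\big).$$
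As $\delta\le1/2$, this implies part 5 and finishes lemma 5.3.

We now prove theorem 5.1, by estimating the $L^2$ inner product $\Pi$ of $F^{(s)}$ and $G^{(s)}$ in two ways. Let $Z\subset\widehat Q$ be the group of characters of $Q/pQ$. Choose a closed neighbourhood $\mathcal O$ of 1 whose translates by $Z$ are disjoint.

By lemma 5.2 and Parseval's identity,
$$\Pi=\sum_{G_\beta\neq0}v_p(\Omega(\beta))\,(G^{(s)}_\beta)^2e^{-2tu(\beta)}+O(N).$$
All terms of this sum are nonnegative, and $p$ divides $\Omega(\beta)$ for $\beta\in pQ$. So the sum is at least the squared norm of the function
$$\chi\mapsto|Z|^{-1}\sum_{\zeta\in Z}G^{(s)}(t,\zeta\chi).$$
On $\mathcal O$ the term with $\zeta=1$ dominates, by part 4 of lemma 5.3. Hence
$$\Pi\ge\kappa N^2.\tag{3}$$

Now suppose that $D$ vanishes on a coset $c$ of $pQ$. Then $\sum_{\zeta\in Z}\overline{\zeta(c)}D(t,\zeta\chi)=0$, so
$$D(t,\chi)=-\sum_{\zeta\ne1}\overline{\zeta(c)}\,\frac{F(t,\zeta\chi)}{R(t,\zeta\chi)}.$$
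For $\chi\in\mathcal O$ the denominators are bounded away from 0, by lemma 4.2. Part 5 of lemma 5.3 then gives
$$\|D^{(s)}\|_{\mathcal O}=O(\varepsilon^{-\delta}N),\qquad\|D^{(j)}\|_{\mathcal O}=O(\varepsilon^\delta N)\quad(j<s).$$

Expand $F^{(s)}=(RD)^{(s)}$ by Leibniz's rule. The contribution of $\mathcal O$ to $\Pi$ is at most a constant times
$$\|D^{(s)}\|_{\mathcal O}\,\|RG^{(s)}\|+\sum_{j<s}\|D^{(j)}\|_{\mathcal O}\,\|G^{(s)}\|=O(\varepsilon^\delta N^2).$$
The complement of $\mathcal O$ contributes $O(\varepsilon^{-\delta}N\log1/\varepsilon)$, by parts 4 and 5 of lemma 5.3. By part 1 it follows that $\Pi=o(N^2)$, contradicting (3). The proof of theorem 5.1 is complete.

**Corollary 5.4.** *Let $A$ be symmetrizable of indefinite type, and let $\lambda$ be dominant with $\lambda(h_j)\ne0$ for some $j$. Then $V(\lambda)\otimes\mathbf F_p$ is reducible for every prime $p$.*

Proof. By symmetry we may work with $V'(\lambda)$. Theorem 5.1 gives a nonzero $z\in\mathfrak r_\beta$ with $n_i(\beta)\equiv1\bmod p$ for all $i$.

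Choose $h$ with $\alpha_i(h)=\delta_{ij}$. Then $e_i^{\lambda(h_i)+1}$ kills $h$ for every $i$. So there is a $U^+$-homomorphism $V'(\lambda)\to\mathbf Zh+E$ taking $v'$ to $h$. Modulo $p$ it takes $zv'$ to $-z\neq0$. Hence $\mathfrak r\cdot(V'(\lambda)\otimes k)$ is a nonzero submodule. It does not contain $v'$, and corollary 5.4 follows.

## 6. The growth of the quotient.

We combine theorem 5.1 with the simplicity of the zero of $R$ to show that the radical is very large.

**Theorem 6.1.** *Let $A$ be symmetrizable of indefinite type. Suppose that $p$ is odd, or more generally that $p$ does not divide all the numbers $(\alpha_i,\alpha_j)$. Then for almost every grading $u$,*
$$\tau_u\big((E\otimes k)/\mathfrak r\big)<\tau_u(E).$$

Growth rates are continuous in $u$, so the inequality holds on a dense open set of gradings. In particular it holds for some gradings by positive integers. We prove it for the grading $u$ fixed in section 4, so we have to show that $(E\otimes k)/\mathfrak r$ has a small series of dimensions.

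**Lemma 6.2.** *Under the hypotheses of theorem 6.1, the sum $\sum\dim\mathfrak r_\beta\,e^{-u(\beta)}$ diverges.*

Proof. Let $Q_0$ be the set of $\beta\in Q$ with $(\beta,Q)\subset p\mathbf Z$. Some $\alpha_i$ lies outside $Q_0$, and then $p\nmid d_i$. So by theorem 5.1, $\mathfrak r$ has a weight outside $Q_0$. Take such a weight $\beta$ of least height, and a nonzero $z\in\mathfrak r_\beta$.

Choose $j$ with $p\nmid(\alpha_j,\beta)$, so that $p\nmid d_j$. At least one of $\beta\mp\alpha_j$ lies outside $Q_0$. For odd $p$ this holds because $2\alpha_j\notin Q_0$. For $p=2$ it holds because $(\beta-\alpha_j,\beta)$ is odd. Let $c$ be the corresponding coset $\pm\alpha_j+pQ$.

Let $\alpha$ be a positive root in $c$, and let $y,y'\in E_\alpha\otimes k$. By the choice of $\beta$ we have $[y'^*,z]\in\mathfrak r_{\beta-\alpha}=0$. Therefore
$$[y'^*,[y,z]]=-\langle y,y'\rangle(\alpha,\beta)z.$$
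By part 2 of lemma 3.3, the kernel of $y\mapsto[y,z]$ is contained in $\mathfrak r_\alpha$. So
$$m(\alpha)\le\dim\mathfrak r_\alpha+\dim\mathfrak r_{\alpha+\beta}.$$
Summing over $c$ and applying lemma 4.2 gives lemma 6.2.

The radical generates a Hopf subalgebra $S$ of $U^+\otimes k$ that is stable under the adjoint action. Let $\overline U$ be the quotient of $U^+\otimes k$ by the ideal generated by $\mathfrak r$.

**Lemma 6.3.** *The Hilbert series $H$ of $\overline U$ is small.*

Proof. A connected graded Hopf algebra is free over any graded Hopf subalgebra [MM, 4.4]. So $R^{-1}$ is the product of $H$ and the Hilbert series of $S$. The latter tends to infinity as $t\to1$, by lemma 6.2. Lemma 4.1 then shows that
$$H(1+\varepsilon,1)=o(1/\varepsilon).\tag{4}$$

Order the words of each degree in the letters $e_i^{(n)}$ lexicographically. Call a word *normal* if its image in $\overline U$ is not a linear combination of earlier words. The normal words form a basis of $\overline U$, and every consecutive subword of a normal word is normal.

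For $\theta>0$, let $a(\theta,t)$ be the sum of $e^{-tu(w)}$ over the normal words $w=w'\ell$, with last letter $\ell$, such that $u(w')<\theta\le u(w)$. This sum converges for every $t>0$. Each normal word is a product of words of this kind, followed by a word with $u<\theta$. So if $a(\theta,1)<1$ for some $\theta$, then $a(\theta,t)<1$ for some $t<1$, and $H$ is small.

If instead $a(\theta,1)\ge1$ for all $\theta$, then
$$\frac1\varepsilon\le\int_0^\infty a(\theta,1)e^{-\varepsilon\theta}\,d\theta\le H(1+\varepsilon,1)\sum_\ell u(\ell)e^{-u(\ell)}.$$
The last sum converges, so this contradicts (4). Lemma 6.3 follows.

We can now finish the proof of theorem 6.1. By lemma 3.3, $(E\otimes k)/\mathfrak r$ is dual to the image $\overline J$ of $J$ in $E^\#\otimes k$. This image is a $U^+$-module with $r$ generators.

Take homogeneous elements $z\in\mathfrak r$, $y\in J$ and $y'\in E$, with the degree of $y'$ equal to that of $[z,y]$. Then
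$$\langle[z,y],y'\rangle=\langle y,[z^*,y']\rangle.$$
The element $[z^*,y']$ has positive degree and lies in the ideal $\mathfrak r^*$, which is contained in the negative part. So it vanishes mod $p$.

Hence $\mathfrak r$ acts trivially on $\overline J$, which is therefore a finitely generated $\overline U$-module. By lemma 6.3 its series of dimensions is small. This establishes theorem 6.1.

## 7. Open problems and conjectures.

In type $A_{p-1}^{(1)}$ the radical is tangent to a group of $p$-th roots of unity, which has no nontrivial points over a field. The Lie algebra is then not simple, although the group can be. The radical found here may behave in the same way.

**Conjecture.** *Let $A$ be symmetrizable and let $k$ be an infinite field of characteristic $p$. Then the Mathieu–Rousseau group over $k$ is simple in the sense of Gabber–Kac, even when its Lie algebra is not.*

Some other questions are left open by this paper.

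1. What are the dimensions of the spaces $\mathfrak r_\beta$, and what is the growth rate of the quotient? Discriminants alone do not determine them.

2. Does theorem 6.1 hold for every grading? Does it hold for $p=2$ when all the $(\alpha_i,\alpha_j)$ are even?

3. The space $\mathfrak r_\beta$ depends only on the part of $A$ in the support of $\beta$. So $\mathfrak r\neq0$ for any generalized Cartan matrix with a symmetrizable principal submatrix of indefinite type. What happens for the remaining indefinite matrices?

4. Is there a version of section 5 for quantum groups? It should show that in indefinite type Lusztig's small quantum group is larger than the corresponding Nichols algebra at every root of unity of sufficiently large order.
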